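\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Scattering for the Klein-Gordon-Schr\"odinger system\\ without weights or symmetry}
\author{Claude}
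\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence and scattering for the Klein-Gordon-Schr\"odinger system in $\RR^3$, for small Schr\"odinger data in $H^s$ and arbitrary Klein-Gordon data in $H^\sigma\times H^{\sigma-1}$. No localization, radial symmetry or angular regularity is assumed. The exponents may be any with $s>-1/4$, $\sigma>-1/2$, $\sigma-2s<3/2$ and $\sigma-3<s<\sigma+2$. Outside the closure of this region the flow map is not $C^2$, even locally in time. The proof combines a trilinear restriction estimate, a lossless summation over nearly collinear interactions, and a quadrilinear estimate at the space-time resonances.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{KGS}
\begin{cases}
i\partial_tu+\Delta u=vu,\\
(\partial_t^2-\Delta+1)v=\pm|u|^2,\\
(u,v,\partial_tv)|_{t=0}=(u_0,v_0,v_1),
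\end{cases}
\end{equation}
on $\RR\times\RR^3$. It is the Yukawa model for a complex nucleon field $u$ coupled to a real meson field $v$.

Pecher \cite{Pe1} proved local well-posedness in $H^s\times H^\sigma\times H^{\sigma-1}$ for
\begin{equation}\label{pecher}
s>-\tfrac14,\qquad \sigma>-\tfrac12,\qquad \sigma-2s<\tfrac32,\qquad \sigma-2<s<\sigma+1 .
\end{equation}
He also showed that the flow map is not $C^2$ if $s<-1/4$, $\sigma<-1/2$ or $\sigma-2s>3/2$. In part of the region $s\ge0$, conservation of mass makes the solutions global \cite{CHT,Pe2}, but it does not describe their asymptotics.

Strichartz estimates alone do not give scattering for quadratic equations in three dimensions, and \eqref{KGS} has a two dimensional set of space-time resonances with no null structure. The known scattering theorems in Sobolev spaces impose an additional condition on the data. You \cite{You} used space-time resonances to treat data that are small in $H^N$, $N\ge4000$, and in weighted spaces. Borges and Chan \cite{BC} treated small \emph{radial} data without weights, for $s\ge0$ and $s-1/2<\sigma<s+2$. We show that neither localization nor symmetry is needed.

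\subsection{Main result}

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
s>-\tfrac14,\qquad \sigma>-\tfrac12,\qquad \sigma-2s<\tfrac32,\qquad \sigma-3<s<\sigma+2 .
\end{equation}
For every real-valued $(v_0,v_1)\in H^\sigma\times H^{\sigma-1}$ there is $\epsilon_0>0$, locally uniform in $(v_0,v_1)$, with the following property. If $\|u_0\|_{H^s}\le\epsilon_0$, then \eqref{KGS} has a global solution
\[
(u,v,\partial_tv)\in (C\cap L^\infty)(\RR;H^s\times H^\sigma\times H^{\sigma-1}),
\]
which depends continuously on the data. There are solutions $u_\pm,v_\pm$ of the free equations such that
\[
\lim_{t\to\pm\infty}\Big(\|(u-u_\pm)(t)\|_{H^s}+\|(v-v_\pm)(t)\|_{H^\sigma}+\|\partial_t(v-v_\pm)(t)\|_{H^{\sigma-1}}\Big)=0 .
\]
\end{theorem}

The solution is the unique fixed point of the Duhamel equations in a ball of the space defined in Section \ref{sec:scheme}. At low regularity the products are defined by their Littlewood-Paley expansions.

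The theorem covers all small data in the energy space and in $L^2\times L^2\times H^{-1}$. With $s=\sigma=N$ it gives the existence and scattering assertions of \cite[Theorem 1.1]{You} without weights and without smallness of the meson field. It does not give the rates of decay and convergence obtained there for localized data. The region \eqref{range} contains that of \cite{BC} except where $\sigma-2s\ge3/2$; beyond that line Pecher's obstruction applies to general data.

Two sides of \eqref{range} lie beyond \eqref{pecher}. They have the same kind of obstruction as the other three.

\begin{proposition}\label{sharp}
Let $s>\sigma+2$ or $s<\sigma-3$, and let $T>0$. Then the quadratic term of the Picard iteration is unbounded from $H^s\times H^\sigma\times H^{\sigma-1}$ to $C([0,T];H^s\times H^\sigma\times H^{\sigma-1})$. In particular there is no $C^2$ flow map near the origin.
\end{proposition}

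In this sense \eqref{range} is optimal up to its boundary, which we do not treat.

The proof is organized around the triangle formed by the group velocities of three interacting waves. When the triangle is nondegenerate, we use a trilinear restriction estimate with an exponent below $1$. Estimates of this type are due to Bejenaru \cite{Be22} and Bejenaru and Chan \cite{BeC}. Bejenaru, Borges and Chan \cite{BBC} transferred them to $V^2$ and proved scattering for the quadratic Schr\"odinger equation in $\dot H^{-1/2}(\RR^3)$; theirs is the closest work in method. We need a version with an additional gain and a small loss in the curvature, and we prove it directly.

The triangle degenerates at collinear resonances, and every dyadic distance from them contributes at the same order. We sum these scales with a norm that measures variation in time separately at each frequency, and with a concentration functional in the spirit of \cite{MVV,BV}. At the space-time resonances two velocities coincide. There we measure the resulting wave by testing it against other resonant products, which leads to a quadrilinear estimate.

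\subsection{Organization of the paper}
Section \ref{sec:prelim} describes the resonances, the function spaces and the cutoffs. Section \ref{sec:scheme} derives the main results from two propositions. Section \ref{sec:transverse} contains the restriction estimate. The two propositions are proved in Sections \ref{sec:away} and \ref{sec:near}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}
By time reversal it is enough to consider $t\ge0$. With $n=v+i\jb\nabla^{-1}\partial_tv$ the system becomes
\[
i\partial_tu+\Delta u=(\operatorname{Re}n)u,\qquad i\partial_tn-\jb\nabla n=\mp\jb\nabla^{-1}|u|^2 .
\]
Put $\omega_0(\xi)=\jb\xi$ and $\omega_1(\xi)=\omega_2(\xi)=|\xi|^2$. A \emph{profile} is a right-continuous map $f:\RR\to L^2(\RR^3_\xi)$ that tends to zero at $-\infty$. The wave with profile $f_j$ is $u_j=\mathcal F^{-1}(e^{-it\omega_j}f_j)$. We ignore powers of $2\pi$.

An \emph{interaction} is a triple of frequencies with $\xi_2=\xi_0+\xi_1$. Its phase is $\Phi=|\xi_2|^2-|\xi_1|^2-\jb{\xi_0}$. For a symbol $m(\xi_0,\xi_1)$ set
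\[
B_m(f_0,f_1)(t,\xi_2)=\int e^{it\Phi}m\,f_0(t,\xi_0)f_1(t,\xi_1)\,d\xi_0,\qquad
\Lambda_m(f_0,f_1,f_2)=\int\jb{B_m(f_0,f_1),f_2}\,dt .
\]
Thus $\Lambda_1=\iint u_0u_1\overline{u_2}$. In these forms $f_0$ is compactly supported in time, and the constants never depend on that support. We write $\cI F(t)=\int_{-\infty}^tF$. The dyadic projections are $P_1=1_{|\xi|\le2}$ and $P_N=1_{N<|\xi|\le2N}$ for $N\ge2$.

\subsection{Space-time resonances}
Let $\vv_j=\nabla\omega_j(\xi_j)$ and $p=\xi_1\times\xi_0=\xi_2\times\xi_0$. Then
\begin{equation}\label{area}
(\vv_2-\vv_1)\times(\vv_1-\vv_0)=-4p .
\end{equation}
Write $\xi_0=\mu\nu$ with $\mu>0$ and $|\nu|=1$. Since $\Phi=2\xi_0\cdot\xi_1+\mu^2-\jb\mu$, we have for $j=1,2$
\begin{equation}\label{collinear}
\xi_j=r_j(\mu)\nu+O\Big(\frac{|p|+|\Phi|}\mu\Big),\qquad
r_1=\frac{\jb\mu-\mu^2}{2\mu},\quad r_2=\frac{\jb\mu+\mu^2}{2\mu}.
\end{equation}
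At a collinear resonance, that is when $p=0$ and $\Phi=0$,
\begin{equation}\label{speeds}
\vv_2-\vv_1=2\mu\nu,\qquad \vv_2-\vv_0=\Big(\frac1{\mu\jb\mu}+\mu\Big)\nu,\qquad \vv_1-\vv_0=\Big(\frac1{\mu\jb\mu}-\mu\Big)\nu .
\end{equation}
The last difference vanishes only at the root $R\approx0.87$ of $R^2\jb R=1$. This is the space-time resonance found in \cite{You}. We have $r_1'<0$ everywhere, while $r_2'$ vanishes only at $R$, where $r_2$ is minimal. Also $r_1(R)\approx0.33$ and $r_2(R)\approx1.20$.

\subsection{Function spaces}
We use the spaces $U^2\subset V^2$ of \cite{KoT,HHK}. The norm $\|f\|_{V^2}$ is the supremum of $(\sum_k\|f(t_{k+1})-f(t_k)\|_2^2)^{1/2}$ over finite increasing sequences. The space $U^2$ is generated by the atoms $\sum_k1_{[t_k,t_{k+1})}h_k$ with $\sum\|h_k\|_2^2=1$, where the last interval may be unbounded.

Fix an even smooth $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. On profiles let $Q_{\le d}=\chi(D_t/d)$ and $Q_{>d}=1-Q_{\le d}$. We recall from \cite[Section 2]{HHK} that, for $F\in L^1_tL^2$,
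\begin{gather}
\|\cI F\|_{U^2}\sim\sup_{\|f\|_{V^2}\le1}\Big|\int\jb{F,f}dt\Big|,\qquad
\|\cI F\|_{V^2}\sim\sup_{\|f\|_{U^2}\le1}\Big|\int\jb{F,f}dt\Big|,\label{dual}\\
\|Q_{\le d}f\|_{V^2}\lesssim\|f\|_{V^2},\qquad \|Q_{>d}f\|_{L^2_{t,\xi}}\lesssim d^{-1/2}\|f\|_{V^2}.\label{mod}
\end{gather}
If $\|f\|_{V^2}=1$, stopping each time $f$ has moved by $2^{-m}$ gives a decomposition
\begin{equation}\label{steps}
f=\sum_{m\ge0}f^{(m)},\qquad f^{(m)}\text{ a step function with $O(4^m)$ steps, each of norm }O(2^{-m}).
\end{equation}
Every value of $f^{(m)}$ is a difference of two elements of $f(\RR)\cup\{0\}$.

The next norm is a pointwise version of the square-summed $V^2$ norms of \cite{HTT}. Taking the supremum over finite increasing sequences of rational times, define
\[
f^\sharp(\xi)=\sup\Big(\sum_k|f(t_{k+1},\xi)-f(t_k,\xi)|^2\Big)^{1/2},\qquad \|f\|_Y=\|f^\sharp\|_2 .
\]
Then $U^2\subset Y\subset V^2$. By right continuity and Minkowski's inequality,
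\begin{equation}\label{env}
\|1_Ef\|_{V^2}\le\|f^\sharp\|_{L^2(E)},\qquad |f(t,\cdot)|\le f^\sharp,\qquad (Q_{\le d}f)^\sharp\lesssim f^\sharp
\end{equation}
for every measurable set $E$ of frequencies. Multiplication by $1_{[a,b)}(t)$ is uniformly bounded on these spaces. Moreover
\begin{equation}\label{dualY}
\|\cI F\|_Y\lesssim\sup_{\|f\|_Y\le1}\Big|\int\jb{F,f}dt\Big| .
\end{equation}
To see this, fix finitely many rational times. For each $\xi$ select measurably a subsequence that maximizes the sum of squared increments of $\cI F(\cdot,\xi)$, and call that sum $h(\xi)^2$. On each selected interval let $f(\cdot,\xi)$ equal the corresponding increment, and let it vanish elsewhere. Then $f^\sharp\le2h$ and $\int\jb{F,f}dt=\|h\|_2^2$. Monotone convergence gives \eqref{dualY}.

For dyadic $\theta\le1$ we measure concentration at angular scale $\theta$ by
\[
\beta_\theta(f)=\sup_{|e|=1}\Big\|\theta^{-1}\int_{\nu\in\mathbb S^2,\ |\nu\times e|\le\theta}f^\sharp(r\nu)\,d\nu\Big\|_{L^2(r^2dr)}\lesssim\|f\|_Y .
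\]

\begin{lemma}\label{lorentz}
Let $f\in Y$ and $0<\delta<1$. There are disjoint sets $E_k$ of frequencies such that $f=\sum_{k\ge0}1_{E_k}f$ and
\[
a_\theta(f):=\sum_k\|1_{E_k}f\|_Y^{1-\delta}\beta_\theta(1_{E_k}f)^\delta
\quad\text{satisfies}\quad \sum_\theta a_\theta(f)^2\lesssim_\delta\|f\|_Y^2 .
\]
\end{lemma}

\begin{proof}
Let $F_r$ be the decreasing rearrangement of $f^\sharp(r\,\cdot)$ for the normalized measure on $\mathbb S^2$. Set
\[
E_k=\{r\nu:F_r(4^{-k})<f^\sharp(r\nu)\le F_r(4^{-k-1})\},\qquad c_k=\|2^{-k}F_r(4^{-k-1})\|_{L^2(r^2dr)} .
\]
Then $\sum c_k^2\lesssim\|f\|_Y^2$, and each spherical section of $E_k$ has measure at most $4^{-k}$. Hence $\|1_{E_k}f\|_Y\lesssim c_k$ and $\beta_\theta(1_{E_k}f)\lesssim c_k\min(2^k\theta,(2^k\theta)^{-1})$. Young's inequality for sequences completes the proof.
\end{proof}

\subsection{Linear and bilinear estimates}
By \eqref{steps}, an $L^a_tL^b_x$ estimate for free waves with $a>2$ extends to profiles in $V^2$, the piece $f^{(m)}$ contributing $O(2^{-m(1-2/a)})$. In particular, at bounded frequencies both equations satisfy
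\begin{equation}\label{strich}
\|u_j\|_{L^{10/3}_{t,x}}\lesssim\|f_j\|_{V^2}.
\end{equation}

\begin{lemma}\label{bilinear}
Let $j\ne k$ and $\|f_j\|_{V^2}=\|f_k\|_{V^2}=1$. If $f_0$ is one of the two profiles, assume that it is supported in $\jb\xi\lesssim M$. Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] If both profiles are supported in slabs of thickness $\vartheta$, then $\|u_ju_k\|_{L^2_{t,x}}\lesssim M^\epsilon\vartheta^{1/2}$.
\item[(b)] Suppose they are supported in convex sets of size $O(\vartheta)$ in a direction $e$ and $O(H)$ in the perpendicular directions. If $|e\cdot(\vv_j-\vv_k)|\ge\varsigma$ on these sets, then $\|u_ju_k\|_{L^2_{t,x}}\lesssim M^\epsilon(H^2\vartheta/\varsigma)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the frequency variable normal to the slab and use two dimensional dispersion in the other two. The localized propagator then has kernel $O(\vartheta/|t|)$ for Schr\"odinger waves and $O(M^C\vartheta/|t|)$ for Klein-Gordon waves. For $1/a+1/b=1/2$ and $a>2$, the $TT^*$ argument \cite{KeT} gives $L^a_tL^b_x$ bounds $\vartheta^{1/a}$ and $(M^C\vartheta)^{1/a}$. Use the exponents $(a,b)$ for a Schr\"odinger factor and $(b,a)$ for the other factor, with $b$ large. This proves (a), with a gain $2^{-c(m+m')}$ for the pieces in \eqref{steps}.

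In (b), free waves obey the bound $H\varsigma^{-1/2}$. This follows from Plancherel and Cauchy-Schwarz, because the integral of $\delta(\tau-\omega_j(\xi')-\omega_k(\xi-\xi'))$ in $\xi'$ over the supports is $O(H^2/\varsigma)$. Summing squares over the steps gives the same bound for each pair of pieces in \eqref{steps}. Take its geometric mean with the previous bound and sum over $m,m'$.
\end{proof}

\subsection{Choice of parameters and cutoff functions}
We choose, in this order, a large $C_0$, a much larger $N_0$, a small $\delta_0$, a much smaller $\delta_1$, and a dyadic $c_0$ that is small in terms of all of them. Set
\[
\cO=\{\xi:||\xi|-r_2(R)|\le\delta_0\},\qquad \cG=\{\xi:||\xi|-R|\le\delta_1\},\qquad H_N=c_0N^{-2}.
\]
For dyadic $N\ge1$ and $H>0$, with $N$ suppressed from the notation, let
\[
\chi_H=\chi\Big(\frac{|p|}{NH}\Big)\chi\Big(\frac{\Phi}{NH}\Big),\qquad
m_H^\nr=\chi\Big(\frac{|p|}{NH}\Big)\Big[\chi\Big(\frac{\Phi}{NH}\Big)-\chi\Big(\frac{2\Phi}{NH}\Big)\Big],
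\]
and $m_H^\tr=\chi_H-\chi_{H/2}-m_H^\nr$. The nonresonant symbol $m_H^\nr$ is supported where $|\Phi|\sim NH$. The transverse symbol $m_H^\tr$ is supported where $|p|\sim NH$.

The cutoff to the space-time resonances is $m_*=1_\cG(\xi_0)\chi_{c_0}$, taken with $N=1$. By \eqref{collinear}, on its support
\begin{equation}\label{separation}
\xi_2\in\cO,\qquad \xi_1\notin\cO,\qquad |\xi_0|,|\xi_1|,|\xi_2|<2 .
\end{equation}

\section{Nonlinear iterative scheme}\label{sec:scheme}

Define
\[
\|f\|_W=\|f\|_{V^2}+\|1_{\cO^c}f\|_Y,\qquad
\|f\|_Z=\sup_{\|f_0\|_Y,\|f_1\|_Y\le1}|\Lambda_{m_*}(f_0,f_1,f)| .
\]
The profiles of $u$ and $n$ will lie in the Banach spaces of profiles supported in $t\ge0$ with norms
\[
\|f\|_{X^s}=\|\jb\xi^sf\|_W+\|f\|_Z,\qquad \|g\|_{Y^\sigma}=\|\jb\xi^\sigma g\|_Y .
\]
The two main estimates are the following.

\begin{proposition}\label{away}
Let $N=\max(N_1,N_2)$ and $L=\min(N_1,N_2)$. For every $\epsilon>0$,
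\[
|\Lambda_{1-m_*}(P_Mf_0,P_{N_1}f_1,P_{N_2}f_2)|\lesssim N^{-1+\epsilon}L^{1/2}\|f_0\|_Y\|f_1\|_W\|f_2\|_W .
\]
\end{proposition}

\begin{proposition}\label{near}
The function $F=B_{m_*}(f_0,f_1)$ satisfies $\|\cI F\|_{V^2}+\|\cI F\|_Z\lesssim\|f_0\|_Y\|f_1\|_Y$.
\end{proposition}

\subsection{Estimates for the Duhamel terms}
Call $(s_0,s_1,s_2)$ \emph{admissible} if
\[
s_0+s_1+s_2>-\tfrac12,\qquad s_1+s_2>-\tfrac12,\qquad s_0+s_1>-1,\qquad s_0+s_2>-1 .
\]
Let $n,u,u'$ have profiles $g,f,f'$. Set
\[
\cB(g,f)=-i\,\cI\big(e^{it\omega_1}\mathcal F((\operatorname{Re}n)u)\big),\qquad \cC(f,f')=\cI\big(e^{it\omega_0}\mathcal F(\overline uu')\big).
\]

\begin{corollary}\label{duhamel}
For admissible exponents, the maps $\cB:Y^{s_0}\times X^{s_1}\to X^{-s_2}$ and $\cC:X^{s_1}\times X^{s_2}\to Y^{-s_0}$ are bounded. Their values are continuous in time.
\end{corollary}

\begin{proof}
It suffices to prove uniform bounds with the integrands cut off to $[0,T)$. A dyadic interaction has either $M\lesssim L\sim N$ or $L\ll N\sim M$. Checking the extreme values of $M$ and $L$ shows that admissibility implies
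\[
N^{-1+\epsilon}L^{1/2}M^{-s_0}N_1^{-s_1}N_2^{-s_2}\lesssim N^{-c}
\]
for some $c>0$ and small $\epsilon$. So the bounds of Proposition \ref{away} sum absolutely.

Proposition \ref{near} and \eqref{dual} give $\|f\|_Z\lesssim\|1_\cO f\|_{U^2}$. Testing $\cB(g,f)$ against a profile $h$ produces $\Lambda_1(g,f,h)$ and the conjugate of $\Lambda_1(g,h,f)$. For the symbol $1-m_*$, test with $h\in V^2$ supported in $\cO$ and with $h\in Y$ supported in $\cO^c$. By \eqref{dual} and \eqref{dualY}, this controls the output in $U^2$ on $\cO$ and in the weighted $Y$ norm on $\cO^c$. It therefore controls the $X^{-s_2}$ norm.

For the symbol $m_*$ we use \eqref{separation}. The first form gives an output supported in $\cO$, which Proposition \ref{near} controls. The second gives an output supported in $\cO^c$, whose $Y$ norm is $O(\|P_1g\|_Y\|f\|_Z)$ by \eqref{dualY}.

Finally, testing $\cC(f,f')$ against $h\in Y$ gives the conjugate of $\Lambda_1(h,f,f')$. Proposition \ref{away} and the definition of $Z$ bound this.
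\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{The range \eqref{pecher}.} Here $(\sigma,s,-s)$ and $(1-\sigma,s,s)$ are admissible. Let $g_L=1_{t\ge0}\widehat{n}(0)$. We first show that $1-\cB(g_L,\cdot)$ is invertible on $X^r$ whenever $|r|<\sigma+1$, that is whenever $(\sigma,r,-r)$ is admissible.

Write $n(0)$ as a small element of $H^\sigma$ plus a function with Fourier transform in $C_c^\infty$. The free wave of the second part belongs to $L^1_tW^{k,\infty}$ for every $k$, and a forcing term in $L^1_tH^r$ has its Duhamel integral in $X^r$. Hence $[0,\infty)$ splits into consecutive intervals $I_1,\dots,I_J$ such that each $\mathcal L_j=\cB(1_{I_j}g_L,\cdot)$ has norm at most $1/2$. By causality $\mathcal L_i\mathcal L_j=0$ for $i<j$. So $1-\cB(g_L,\cdot)=(1-\mathcal L_1)\cdots(1-\mathcal L_J)$ is invertible.

With $g=g_L+g'$, the system now reads
\[
f=(1-\cB(g_L,\cdot))^{-1}\big(1_{t\ge0}\widehat u_0+\cB(g',f)\big),\qquad g'=\pm i\jb\xi^{-1}\cC(f,f).
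\]
For small $u_0$, substituting the second equation into the first gives a contraction on a small ball of $X^s$. The constants are locally uniform in $n(0)$, and the fixed point is locally Lipschitz in the data. Elements of $V^2$ have limits at $+\infty$, so the solution scatters.

\smallskip
\emph{The range $\sigma+1\le s<\sigma+2$.} We differentiate in time, following Kato \cite{Ka}. (The analogous enlargement of the range for the Zakharov system in dimensions $d\ge4$ is in \cite{CHN}.) Choose
\[
\max(\tfrac12,\sigma-\tfrac12)<s'<\sigma+1,\qquad \max(s-2,-\sigma-1)<r<\sigma,
\]
and solve the system with the exponents $(s',\sigma)$. After decreasing $\epsilon_0$, the operator $1-\cB(g,\cdot)$ is invertible on $X^{s'}$ and on $X^r$. Keep $v$ fixed. We claim that all solutions of the linear equation $i\partial_tu+\Delta u=vu$ satisfy
\begin{equation}\label{kato}
\sup_t\|u(t)\|_{H^{r+2}}\lesssim\|u(0)\|_{H^{r+2}} .
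\end{equation}

Frequency truncations of $g$ converge in $Y^\sigma$. We may therefore assume that $v$ has bounded frequencies and that $u(0)$ is Schwartz. Then $z=\partial_tu$ solves
\[
i\partial_tz+\Delta z=vz+\operatorname{Re}(-i\jb\nabla n)\,u,\qquad z(0)=i(\Delta-v(0))u(0).
\]
By Gronwall's inequality, $u$ and $z$ agree with the solutions constructed in $X^{s'}$ and $X^r$. The triple $(\sigma-1,s',-r)$ is admissible, so
\[
\sup_t\|z(t)\|_{H^r}\lesssim\|z(0)\|_{H^r}+\|u(0)\|_{H^{s'}} .
\]
Since $\sigma>-1/2$, the Sobolev product estimate gives $\|vu\|_{H^r}\lesssim\|v\|_{H^\sigma}\|u\|_{H^{r+2-c}}$ for some $c>0$. This bounds $z(0)$. Together with $\Delta u=vu-iz$ and interpolation, it also proves \eqref{kato}.

Interpolating between $H^{s'}$ and $H^{r+2}$ bounds the linear flow on $H^s$, locally uniformly in $g$. For $u(0)\in H^{r+2}$, interpolation upgrades continuity in time, scattering and continuity in $g$ from $H^{s'}$ to $H^s$. Density extends these properties to $u(0)\in H^s$.

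\smallskip
\emph{The range $s+2\le\sigma<s+3$.} Now \eqref{range} forces $s>1/2$. Solve the system with the exponents $(s,s+1)$. By interpolation it is enough to show, for large $M$, that
\begin{equation}\label{smoothing}
\sup_t\|P_Mg'(t)\|_2\lesssim M^{\epsilon}\big(M^{-2s-3/2}+M^{-s-3}\big),
\end{equation}
because the right side is $O(M^{-\sigma-c})$. Test $\cC(f,f)$ against $f_0=1_{[0,t)}P_Mh$ with $\|h\|_2=1$. By Proposition \ref{away}, the terms with $L\ge N/C_0$ give the first term of \eqref{smoothing}.

For $L<N/C_0$ we refine the argument of Section \ref{sec:unbalanced}, in which one factor carries $Q_{>d}$ with $d\sim N^2$. Lemma \ref{bilinear}(a) and orthogonality on cubes of side $M'$ give
\[
\|P_{M'}v\,P_{N'}u\|_{L^2_{t,x}}\lesssim (M')^{-s-1/2+\epsilon}(N')^{-s}.
\]
It follows that $\|P_{N'}(vu)\|_{L^2_{t,x}}\lesssim(N')^{-s}$. Now $Q_{>d}f$ is the convolution of $\partial_tf$ with a kernel of $L^1$ norm $O(d^{-1})$. So $Q_{>d}P_{N'}f$ is the sum of a term in $L^1_tL^2$, from the jump at $t=0$, and a term in $L^2_tL^2$. Both have norm $O(d^{-1}(N')^{-s})$. Likewise $\|Q_{>d}f_0\|_{L^1_tL^2}\lesssim d^{-1}$.

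We estimate the $L^1_tL^2$ terms by Bernstein's inequality at frequency $L$, and the $L^2_tL^2$ terms as in Section \ref{sec:unbalanced}. The form is then $O(N^{-2+\epsilon}L^{3/2}(NL)^{-s})$. Summing over $L$ and including the factor $M^{-1}$ proves \eqref{smoothing}. \qed

\subsection{Proof of Proposition \ref{sharp}}
Let $\widehat h$ and $\widehat{h_N}$ be nonnegative even functions made of unit bumps, at $0$ and at $\pm Ne_1$ respectively. Up to time $t=cN^{-2}$ all phases in the quadratic terms are $O(c)$, so there is no cancellation.

For $(u_0,v_0,v_1)=(h,h_N,0)$, the quadratic term of $u(t)$ has $H^s$ norm $\gtrsim N^{s-2}$, while $\|h\|_{H^s}\|h_N\|_{H^\sigma}\sim N^\sigma$. For the two Schr\"odinger inputs $h$ and $h_N$, the polarized quadratic term of $\partial_tv(t)$ has $H^{\sigma-1}$ norm $\gtrsim N^{\sigma-3}$, while $\|h\|_{H^s}\|h_N\|_{H^s}\sim N^s$. Boundedness therefore requires $\sigma-3\le s\le\sigma+2$. \qed

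\section{Estimates for transverse waves}\label{sec:transverse}

In this section $B$ is a fixed ball centered at the origin. The $\omega_j$ are replaced by real phases $\varphi_j$ bounded in $C^{20}(4B)$. We make the following assumption, with $D\ge1$.

\begin{itemize}
\item[(T)] For all $\xi_0,\xi_1,\xi_2\in4B$, the triangle with vertices $\nabla\varphi_j(\xi_j)$ has area $\gtrsim1$. Its unit normal $\nu$ satisfies $\nu\cdot\nabla^2\varphi_j(\xi)\nu\ge1/D$ for all $j$ and all $\xi\in4B$.
\end{itemize}

\begin{proposition}\label{transverse}
Assume {\rm(T)}. For every $\epsilon>0$ there is $\delta>0$ such that profiles supported in $B$ satisfy
\begin{equation}\label{tri}
\|u_0u_1u_2\|_{L^1_{t,x}}\lesssim D^\epsilon\prod_{j=0}^2\|f_j\|_{V^2}^{1-\delta}\|f_j\|_{L^\infty_tL^1_\xi}^\delta .
\end{equation}
If $D\sim1$, then also
\begin{equation}\label{bi}
\|u_0u_1\|_{L^2_{t,x}}\lesssim\prod_{j=0}^1\|f_j\|_{V^2}^{1-\delta}\|f_j\|_{L^\infty_tL^1_\xi}^\delta .
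\end{equation}
\end{proposition}

We first work with free waves whose data take values in a Hilbert space. Choose $w\sim(1+|z|)^{-10}$ on $\RR^4$ with $\widehat w$ supported in the unit ball. Such a $w$ is obtained by convolving this weight with a nonnegative band-limited Schwartz function. Put
\[
\cA_ru=|u|^2*r^{-4}w(\cdot/r),\qquad \Xi_j=(1,\nabla\varphi_j(\xi_j)).
\]
For $r\ge1$ and a free wave with data $h$ supported in $2B$, we have $|u|^2\lesssim r^4\cA_ru$ and $\cA_ru\lesssim r^{-3}\|h\|_2^2$. The values of $\cA_ru$ at points within distance $O(r)$ are comparable.

\subsection{Local multilinear estimates}
The next lemma is a form of the Bennett-Carbery-Tao theorem \cite{BCT} and of its refinement in \cite{Be17}. The induction follows \cite{Gu,Be17,Ta20}.

\begin{lemma}\label{inflate}
Let $u_0,\dots,u_{k-1}$ be free waves with data supported in $2B$. Let $A\ge1$ and $1\le r\le\rho$. Assume that one of the following holds on the supports of the data:
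\begin{enumerate}
\item[(a)] $k=3$ and $|\Xi_0\wedge\Xi_1\wedge\Xi_2|\ge1/A$;
\item[(b)] $k=3$ and, for some $\ell$ bounded in $C^2(4B)$, both $|\ell(\xi_1)|\le1/\rho$ and $|\Xi_0\wedge\Xi_1\wedge\Xi_2\wedge(0,\nabla\ell(\xi_1))|\ge1/A$;
\item[(c)] $k=4$ and $|\Xi_0\wedge\Xi_1\wedge\Xi_2\wedge\Xi_3|\ge1/A$.
\end{enumerate}
Set $a=1/2$ in case (a) and $a=0$ otherwise. Then
\[
\rho^{-4}\int_{B(z,\rho)}\prod_j(\cA_ru_j)^{\frac1{k-1}}\lesssim_\epsilon A^{C_\epsilon}\rho^\epsilon(\rho/r)^a\prod_j(\cA_\rho u_j(z))^{\frac1{k-1}} .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be large. Split the data smoothly into pieces of diameter $c\Gamma^{-1}A^{-C}$, and choose a point in the support of each piece. At these points, regard the vectors $\Xi_j$, and in case (b) also $(0,\nabla\ell)$, as linear functions of the space-time frequency $\zeta$. Take them as coordinates $\zeta_0,\dots,\zeta_3$, adding an orthogonal fourth coordinate in case (a). The splitting and the linear change of variables cost a factor $(\Gamma A)^C$.

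Let $J_j=\{j\}$, except that $J_1=\{1,3\}$ in case (b). By Taylor's formula, any two points $\zeta,\zeta'$ in the Fourier support of $u_j$ satisfy
\[
|\zeta_i-\zeta_i'|\le\Gamma^{-1}|\zeta-\zeta'|+2/\rho\qquad(i\in J_j).
\]
Suppose $\Gamma r\le\rho$. Then $\cA_ru_j$ has Fourier support where $|\zeta|\le1/r$ and $|\zeta_i|\le3/(\Gamma r)$ for $i\in J_j$. It is therefore bounded by its own convolution with a normalized, rapidly decaying weight of scale $\Gamma r$ in the variables $z_i$, $i\in J_j$, and of scale $r$ in the others. Consequently, on a cube $q$ of side $\Gamma r$,
\[
\cA_ru_j\lesssim g_j,\qquad |q|^{-1}\int_qg_j\lesssim\inf_q\cA_{\Gamma r}u_j,
\]
for some $g_j$ independent of $z_i$, $i\in J_j$. In case (a) we enlarge the scale of the weight for $u_1$ from $r$ to $\Gamma r$ in the variable $z_3$. This makes $g_1$ independent of $z_3$ too, at the price of a factor $\Gamma$ in its average.

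Each variable now occurs in exactly $k-1$ of the functions $g_j$. H\"older's inequality in one variable at a time gives
\[
\int_q\prod_j(\cA_ru_j)^{\frac1{k-1}}\le C_1\Gamma^a\int_q\prod_j(\cA_{\Gamma r}u_j)^{\frac1{k-1}},
\]
with $C_1$ independent of $\Gamma$. Sum over the cubes and iterate until the scale is within a factor $\Gamma$ of $\rho$. The choice $\Gamma=C_1^{1/\epsilon}$ proves the lemma.
\end{proof}

\subsection{Large values}

\begin{lemma}\label{levels}
Assume {\rm(T)}. Let the free waves $u_j$ have data of norm at most one, supported in $B$. Let $\cP\subset\RR^4$ be a finite $1$-separated set on which $\prod_j|u_j|>\lambda$. Then, for some absolute $p_0<1$ and every $\epsilon>0$,
\[
\#\cP\lesssim_\epsilon(D/\lambda)^\epsilon\lambda^{-1},\qquad \#\cP\lesssim D^C\lambda^{-p_0}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\lesssim1$.

\emph{Step 1: sets in a ball.} Suppose that $\cP$ lies in a ball of radius $\rho$, and allow data supported in $2B$. Lemma \ref{inflate}(a) with $r=1$ gives
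\begin{equation}\label{loc1}
\#\cP\lesssim\rho^\epsilon\lambda^{-1}.
\end{equation}
We claim that for $1\ll K\le\rho$ and $\epsilon,\epsilon'>0$,
\begin{equation}\label{loc2}
\#\cP\lesssim D^{C_{\epsilon,\epsilon'}}\big(\rho^\epsilon K^{C_\epsilon}\lambda^{-8/9}+\rho^{\epsilon'}K^{-1/2}\lambda^{-1}\big).
\end{equation}
We use the broad-narrow dichotomy of \cite{BG}. At the cost of $D^C$, assume that the three supports have diameter at most $c/D$. By symmetry, assume that $|u_1|\ge\lambda^{1/3}$ on $\cP$.

Decompose $u_j=\sum_\tau u_{j,\tau}$ over frequency cubes of side $K^{-2}$, and tile space-time by cubes $q$ of side $K$. For each $q$ meeting $\cP$, choose a point $z_q\in q\cap\cP$ and cubes $\tau_j$ with $|u_{j,\tau_j}(z_q)|\gtrsim K^{-6}|u_j(z_q)|$. Let $(b,b')\in\RR\times\RR^3$ be a unit vector orthogonal to the three vectors $\Xi_j$ at the centers of the $\tau_j$. Set
\[
\ell=b+b'\cdot\nabla\varphi_1,\qquad u_1^q=\chi(2K\ell(D_x))u_1 .
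\]

Call $q$ broad if $|u_1-u_1^q|\ge\lambda^{1/3}/2$ somewhere in $q$. The four waves $u_{0,\tau_0}$, $u_{1,\tau_1}$, $u_{2,\tau_2}$ and $u_1-u_1^q$ satisfy Lemma \ref{inflate}(c) with $A\sim K$. On a broad cube, the product of their four functions $(\cA_K\,\cdot\,)^{1/3}$ is $\gtrsim K^{-C}\lambda^{8/9}$. There are only $K^C$ possible quadruples, and each cube contains $O(K^4)$ points of $\cP$. This gives the first term of \eqref{loc2}.

If $q$ is not broad, then $|u_1|\le2|u_1^q|$ on $q\cap\cP$. The vector $b'$ is normal to the triangle in (T), and $|b'|\sim1$. Hence $b'\cdot\nabla\ell=b'\cdot\nabla^2\varphi_1b'\gtrsim1/D$. Since the supports have diameter $c/D$, the waves $u_0,u_1^q,u_2$ satisfy Lemma \ref{inflate}(b) with radius $K$ and $A\sim D$.

The multiplier defining $u_1^q$, cut off smoothly outside $2B$, has derivatives of order $\alpha$ of size $O(K^{|\alpha|})$. By Plancherel, Leibniz and duality, it is uniformly bounded on $L^2(\jb{(x-x_0)/K'}^{-10}dx)$ for $K'\ge K$. Applying this at each time gives $\cA_Ku_1^q\lesssim\cA_Ku_1$. Therefore
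\[
\lambda\,\#(q\cap\cP)\lesssim D^{C_{\epsilon'}}K^{\epsilon'/2}\int_q\prod_j(\cA_Ku_j)^{1/2}.
\]
By Lemma \ref{inflate}(a) with $r=K$, these integrals sum to $O(\rho^{\epsilon'/2}K^{-1/2})$. This proves \eqref{loc2}.

\emph{Step 2: general sets.} This step is a variant of the $\epsilon$-removal argument of \cite{Ta99}. Let $J=\#\cP$ and $\eta=c\lambda$. Fix a smooth cutoff equal to $1$ on $B$ and supported in $2B$. For a given $j$, let $T$ multiply a datum by this cutoff and evaluate its free wave on $\cP$. By van der Corput's lemma in a direction $\nu$ from (T), and nonstationary phase when $|x|\gg|t|$, the kernel of $TT^*$ is $O(D^{1/2}\jb{z-z'}^{-1/2})$.

Join two points of $\cP$ when their distance is at most $(CJD/\lambda)^C$, and call the connected components clusters. The part of $TT^*$ between different clusters has norm at most $\eta^2$. Each cluster lies in a ball of radius $\rho=(CJD/\lambda)^{C+1}$.

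Let $h_j$ be the datum of $u_j$, and put $y=(TT^*+\eta^2)^{-1}Th_j$. The spectral theorem gives
\[
\|y\|\le\eta^{-1},\qquad\|T^*y\|\le1,\qquad\|TT^*y-Th_j\|\le\eta .
\]
For a cluster $E$ put $h_{j,E}=T^*(1_Ey)$. Then $\sum_E\|h_{j,E}\|^2\lesssim1$, and $Th_{j,E}=Th_j+O(\eta)$ on $E$. So the product of the three new waves exceeds $\lambda/2$ on $E$.

Normalize these waves and apply Step 1 to each cluster. Since $\sum_E\prod_j\|h_{j,E}\|^{8/9}\lesssim1$, both \eqref{loc1} and \eqref{loc2} hold for the whole of $\cP$ with this $\rho$. Solving \eqref{loc1} for $J$ gives the first assertion. In \eqref{loc2}, fix a small absolute $\epsilon$. Then take $K=C\lambda^{-c}$ with $cC_\epsilon\le1/100$, and finally $\epsilon'\ll c$. Solving for $J$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transverse}]
A weighted geometric mean of the two bounds in Lemma \ref{levels} gives
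\[
\Big|\Big\{\prod_j|u_j|>\lambda\Big\}\Big|\lesssim D^\epsilon\lambda^{-1+2\delta}
\]
for normalized free waves, with $\delta=\delta(\epsilon)>0$. Now let $\|f_j\|_{V^2}=1$ and use \eqref{steps}. As in \cite{CH}, the wave of $f_j^{(m)}$ is bounded pointwise by the $\ell^2$-valued free wave formed from its steps, whose datum has norm $O(1)$. It is also $O(\gamma_{j,m})$, where $\gamma_{j,m}=\min(2^{-m},\|f_j\|_{L^\infty L^1})$. Integrating the level set bound shows that a triple of pieces contributes $O(D^\epsilon\prod_j\gamma_{j,m_j}^{2\delta})$. Summing over the $m_j$ proves \eqref{tri}.

For \eqref{bi}, suppose that normalized free waves satisfy $|u_0||u_1|>\lambda$ on $J$ points that are $1$-separated. Let $u_2$ be the $\ell^2$-valued free wave with one component focusing at each of these points. Its datum has norm $O(J^{1/2})$, and $|u_2|\gtrsim1$ at the points. Lemma \ref{levels} gives $J\lesssim(\lambda J^{-1/2})^{-p_0}$. Thus $J\lesssim\lambda^{-2p_0/(2-p_0)}$, and this exponent is less than $2$. The same passage to $V^2$ proves \eqref{bi}.
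\end{proof}

\section{Estimates away from the space-time resonances}\label{sec:away}

We prove Proposition \ref{away}. The dyadic projections are absorbed into the profiles, and $M\lesssim N$. Write $\cN=\|f_0\|_Y\|f_1\|_W\|f_2\|_W$. The small number $\epsilon$ may change from line to line.

We often use the following observation. If all three profiles carry $Q_{\le d}$, then only interactions with $|\Phi|\le6d$ contribute. So when $|\Phi|\gg d$, the form is a sum of three terms in each of which one factor carries $Q_{>d}$. We estimate that factor in $L^2_{t,x}$ by \eqref{mod}, and the product of the other two by Lemma \ref{bilinear}.

\subsection{Unbalanced frequencies}\label{sec:unbalanced}
If $L<N/C_0$, then $M\sim N$, $|\Phi|\gtrsim N^2$ and $m_*=0$. Divide the two high frequency profiles into cubes of side $L$. Each cube of one interacts with $O(1)$ cubes of the other. With $d=cN^2$, Lemma \ref{bilinear}(a) gives the constant $N^{-1+\epsilon}L^{1/2}$ for each pair. Both high frequency profiles lie in $Y$, so \eqref{env} and Cauchy-Schwarz sum the pairs.

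\subsection{Geometry of balanced interactions}
From now on $L\ge N/C_0$. We have $|p|+|\Phi|\lesssim NM$. By \eqref{collinear}, an interaction in the support of $\chi_{H_N}$ with $\xi_0\in\cG$ can occur only when $N=1$. Hence, almost everywhere on the interactions considered,
\begin{equation}\label{decomp}
1-m_*=\sum_{H_N<H\lesssim M}(m_H^\nr+m_H^\tr)+1_{\cG^c}(\xi_0)\sum_{H\le H_N}(m_H^\nr+m_H^\tr).
\end{equation}

Fix $H\lesssim M$ and put $\theta=H/N$. Divide frequency space into cubes of side $cH$, with $c$ small. For the symbol under consideration, let $\cT$ be the set of triples of cubes $T=(\Omega_0,\Omega_1,\Omega_2)$ that contain an interaction in its support. Choose one such interaction as a base point. Let $e=e(T)$ be the direction of its $\xi_2$, or any direction if $\xi_2=0$.

Near $\Omega_0\times\Omega_1$, the symbols $\chi_H$, $\chi_{H/2}$, $m_H^\nr$ and $m_H^\tr$ have derivatives $O(H^{-|\alpha|})$. Expand them there in Fourier series. The coefficients decay rapidly, uniformly in $T$, and the exponentials change none of our norms. So on each triple we may replace the symbol by $1$. Throughout a triple for $m_H^\nr$ we have $|\Phi|\sim NH$, and throughout a triple for $m_H^\tr$ we have $|p|\sim NH$.

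Call $H$ \emph{coarse} if $N<N_0$ and $H>H_N$, or if $N\ge N_0$ and $H>c_0N$. Then $\theta\sim1$ and $\#\cT\lesssim1$. If $H$ is not coarse and $N<N_0$, the smallness of $\Phi$ gives $|\xi_0|\sim|\xi_2|\sim1$. Using $p=\xi_2\times\xi_0$, we obtain in all cases
\begin{equation}\label{tube}
|\xi_l\times e|+|\vv_l\times e|\lesssim H\quad\text{on }\Omega_l,\qquad l=0,1,2 .
\end{equation}

\begin{lemma}\label{geometry}
Suppose that $H$ is not coarse, and treat $1_\cO f_2$ and $1_{\cO^c}f_2$ separately. There is a labeling $\{i,j,k\}=\{0,1,2\}$, independent of $H$, with the following properties.
\begin{enumerate}
\item[(i)] We have $|\xi_i|\sim|\xi_j|\sim N$, and any Schr\"odinger frequency among these two lies outside $\cO$.
\item[(ii)] A given cube occurs as $\Omega_i$ or $\Omega_j$ in $O(1)$ triples.
\item[(iii)] On the cubes, $|e\cdot(\vv_k-\vv_i)|\sim|e\cdot(\vv_k-\vv_j)|\sim N$.
\item[(iv)] If $H\le H_N$ and $\xi_0\notin\cG$ at the base point, then $|e\cdot(\vv_i-\vv_j)|\gtrsim1/N$ on the cubes.
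\end{enumerate}
\end{lemma}

\begin{proof}
If $N\ge N_0$, take $k=0$. Then (i) is clear, and (iii) follows from \eqref{tube} and $|\vv_0|\le1$. For (ii), fix a point $\xi_1\in\Omega_1$. The bound on $p$ gives $\xi_0=y\xi_1/|\xi_1|+O(H)$ with $||\xi_1|+y|\sim N$. The bound on $\Phi$ gives
\[
\big|(|\xi_1|+y)^2-|\xi_1|^2-\jb y\big|\lesssim NH .
\]
The expression on the left has $y$-derivative of size $N$ on each of the two relevant intervals. So $y$ lies in two intervals of length $O(H)$. The argument with $\xi_2$ fixed is the same. If $H\le H_N$, then $|\Phi|\le1/2$ forces $|\xi_0|\gtrsim1/N\gg H$. Now (iv) follows from $\vv_2-\vv_1=2\xi_0$ and \eqref{tube}.

If $N<N_0$, then \eqref{collinear} and \eqref{speeds} hold with errors $O(H)$, and $e=\nu+O(H)$. When $\xi_2\in\cO$, the number $\mu$ is close to $R$, and we take $k=2$. The map $\mu\nu\mapsto r_1(\mu)\nu$ is bi-Lipschitz there, which gives (ii). When $\xi_2\notin\cO$, the number $\mu$ stays away from $R$, and we take $k=1$. The map $\mu\nu\mapsto r_2(\mu)\nu$ is bi-Lipschitz on each side of $R$, which again gives (ii). In both cases the other assertions follow from \eqref{collinear} and \eqref{speeds}.
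\end{proof}

\subsection{Summation over slabs}
For $H\theta\lesssim\vartheta\lesssim H$, cut the cubes of $T$ into slabs $S$ of thickness $c\vartheta$, perpendicular to $e(T)$. The slabs with $\vartheta=H\theta$ are called \emph{thin}. Put
\[
\|f\|_S=\|1_Sf\|_{V^2},\qquad [f]_S=(\vartheta H^2)^{-1/2}\sup_t\|f(t)\|_{L^1(S)}\lesssim\|f\|_S .
\]
Assume that $H$ is not coarse. Divide $\mathbb S^2$ into caps $\kappa$ of size $\theta$, and let $\cT^\kappa=\{T:e(T)\in\kappa\}$.

\begin{lemma}\label{sums}
For $l\in\{i,j\}$ there are numbers $A_{l,\kappa}$ with $\sum_\kappa A_{l,\kappa}^2\lesssim\|f_l\|_Y^2$ such that
\begin{equation}\label{pair}
\sum_{T\in\cT^\kappa}\sum_{S\subset\Omega_l}\|f_l\|_S^2\lesssim A_{l,\kappa}^2,\qquad
\sum_{T\in\cT^\kappa}\sum_{S\subset\Omega_l}[f_l]_S^2\lesssim\beta_\theta(f_l)^2 .
\end{equation}
Let $\gamma_\kappa$ be the maximum of $[f_k]_S$ over the thin slabs $S\subset\Omega_k$ with $T\in\cT^\kappa$. Then
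\begin{equation}\label{third}
\sum_\kappa\gamma_\kappa^9\lesssim\|f_k\|_{V^2}^9 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tube} and Lemma \ref{geometry}(i), the cubes $\Omega_l$ with $T\in\cT^\kappa$ lie in a double cone of aperture $O(\theta)$ about $\kappa$. Let $A_{l,\kappa}$ be the $L^2$ norm of $f_l^\sharp$ on this cone. The first inequality in \eqref{pair} follows from (ii) and \eqref{env}.

On these cubes $|\xi|=|\xi\cdot e|+O(H\theta)$. So the radii occurring in a slab $S$ lie in an interval $J_S$ of length $O(\vartheta)$. By (ii), these intervals have bounded overlap for fixed $\kappa$. Cauchy-Schwarz in $r$ gives
\[
[f_l]_S^2\lesssim\int_{J_S}\Big(\theta^{-1}\int_{|\nu\times e_\kappa|\lesssim\theta}f_l^\sharp(r\nu)\,d\nu\Big)^2r^2\,dr ,
\]
where $e_\kappa$ is a fixed point of $\kappa$. Summing proves the second inequality.

For \eqref{third}, normalize $\|f_k\|_{V^2}=1$. It suffices to show that $\gamma_\kappa>\gamma$ for at most $O(\gamma^{-8})$ caps. The range of $f_k$ is covered by $O(\gamma^{-2})$ balls of radius $c\gamma$ in $L^2$. Fix the center $h$ of one of them, with $\|h\|_2\le1$. Consider the caps that have a thin slab $S_\kappa$ with
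\[
\int_{S_\kappa}|h|\ge\tfrac12\gamma\,(H^3\theta)^{1/2}.
\]
Two thin slabs whose normal lines make an angle $\phi$ intersect in volume $O(H^3\theta\cdot\theta/\phi)$. Losing a factor $O(\gamma^{-4})$, we may keep $J$ of these caps whose lines make mutual angles at least $C\theta\gamma^{-2}$. Cauchy-Schwarz then gives
\[
J^2\gamma^2\lesssim(H^3\theta)^{-1}\Big\|\sum1_{S_\kappa}\Big\|_2^2\lesssim J+C^{-1}\gamma^2J^2 .
\]
For large $C$ this forces $J\lesssim\gamma^{-2}$, which gives the required count.
\end{proof}

We will obtain bounds in terms of
\[
\Theta_H=\prod_{l=i,j}\|f_l\|_Y^{1-\delta}\beta_\theta(f_l)^\delta,
\]
where $\delta>0$ may be decreased from line to line. Suppose that a quantity is countably subadditive in each of $f_i$ and $f_j$, and is always $O(\Theta_H)$. Applying the bound to the pieces from Lemma \ref{lorentz} shows that the quantity is also $O(\alpha_H)$, where
\begin{equation}\label{alpha}
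\alpha_H=a_\theta(f_i)a_\theta(f_j),\qquad\sum_H\alpha_H\lesssim\|f_i\|_Y\|f_j\|_Y .
\end{equation}

\subsection{The transverse part}
For dyadic $\lambda\ge1$, let $\Lambda^\lambda$ be $\Lambda_{m_H^\tr}$ with $Q_{\le\lambda H^2}$ applied to all three profiles. Put $\Delta_1=\Lambda^1$ and $\Delta_\lambda=\Lambda^\lambda-\Lambda^{\lambda/2}$, so that $\Lambda_{m_H^\tr}=\sum_\lambda\Delta_\lambda$.

\begin{lemma}\label{three}
We have
\begin{align}
|\Delta_\lambda|&\lesssim N^{-1/2+\epsilon}\lambda\,\Theta_H\|f_k\|_{V^2}&&\text{if $H$ is not coarse},\label{d1}\\
|\Delta_\lambda|&\lesssim N^{-1/2+\epsilon}\min(1,(\lambda\theta)^{-1/2})\,\cN&&\text{for all }H,\label{d2}\\
|\Delta_\lambda|&\lesssim N^{\epsilon}\lambda^{-1/4}\cN&&\text{if $H\le H_N$ and $1_\cG f_0=0$}.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
First consider one triple of thin slabs $S_l\subset\Omega_l$, and choose points $\xi_l^*\in S_l$. Let $A=\operatorname{diag}(H\theta,H,H)$, with first axis $e$. Rescale time by $H^2$ and use the phases
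\begin{equation}\label{rescale}
\varphi_l(\zeta)=H^{-2}\big(\omega_l(\xi_l^*+A\zeta)-\omega_l(\xi_l^*)\big)
\end{equation}
on a ball of radius $O(c)$. The new velocities are $(e\cdot\vv_l/N,\vv_l^\perp/H)$. They are bounded by \eqref{tube}, and the higher derivatives are bounded because $H\lesssim M$.

By \eqref{area}, any choice of the three original velocities gives a cross product $-4p+O(cNH)$. Here $p$ is taken at the base point, so $p\perp e$ and $|p|\sim NH$. The rescaling divides the component of the cross product perpendicular to $e$ by $NH$. Hence the new triangle has area $\sim1$, and its unit normal has a component of size $\sim1$ perpendicular to $e$. Since $\nabla^2\omega_l\gtrsim M^{-3}$, condition (T) holds with $D\sim M^3$.

The rescaling contributes the factor $H^{-2}(\det A)^{1/2}=N^{-1/2}$. So \eqref{tri} gives, for some $\delta>0$,
\begin{equation}\label{cell}
|\Lambda_1(1_{S_0}f_0,1_{S_1}f_1,1_{S_2}f_2)|\lesssim N^{-1/2+\epsilon}\prod_{l=0}^2\|f_l\|_{S_l}^{1-9\delta}[f_l]_{S_l}^{9\delta}.
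\end{equation}

Next we count the slabs that contribute to $\Lambda^\lambda$. They must contain an interaction with $|\Phi|\lesssim\lambda H^2$. Within a triple of cubes, the derivatives of $\Phi$ are $O(H)$ perpendicular to $e$ and $O(N)$ along $e$. With $\xi_i$ fixed, the derivative along $e$ is $\pm e\cdot(\vv_k-\vv_j)$, which has size $N$ by (iii). The same holds with $i$ and $j$ exchanged. Therefore each thin slab of $\Omega_i$ or $\Omega_j$ belongs to $O(\lambda)$ contributing triples of slabs. For slabs with $\vartheta=\min(\lambda H\theta,H)$, the number is $O(1)$.

Apply \eqref{cell} to the profiles $Q_{\le\lambda H^2}f_l$, lowering the exponent $9\delta$ to $\delta$ for $l=i,j$. By H\"older's inequality and Lemma \ref{sums},
\[
|\Lambda^\lambda|\lesssim N^{-1/2+\epsilon}\lambda\,\big(\beta_\theta(f_i)\beta_\theta(f_j)\big)^\delta\|f_k\|_{V^2}^{1-9\delta}\sum_\kappa(A_{i,\kappa}A_{j,\kappa})^{1-\delta}\gamma_\kappa^{9\delta}
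\lesssim N^{-1/2+\epsilon}\lambda\,\Theta_H\|f_k\|_{V^2}.
\]
This proves \eqref{d1}, and also the other two bounds for $\lambda=1$.

For $\lambda\ge2$, the difference $\Delta_\lambda$ is a sum of three terms. In each of them one factor carries $Q_{\le d}-Q_{\le d/2}$, with $d=\lambda H^2$. Use slabs with $\vartheta=\min(\lambda H\theta,H)$. Then \eqref{mod} and Lemma \ref{bilinear}(a) give the constant $N^\epsilon d^{-1/2}\vartheta^{1/2}$. Under the hypotheses of \eqref{d3}, Lemma \ref{bilinear}(b) applies with $\varsigma\sim1/N$, by (iii) and (iv). It gives the constant
\[
N^\epsilon d^{-1/2}(H^2\vartheta N)^{1/4}\le N^\epsilon\lambda^{-1/4}.
\]
Cauchy-Schwarz over the slabs of $f_i$ and $f_j$ proves \eqref{d2} and \eqref{d3}.

If $H$ is coarse, there are only $O(1)$ slabs in all, and the same local bounds give \eqref{d2}.
\end{proof}

For $H>H_N$, summing \eqref{d2} over $\lambda$ and $H$ costs only $\log^2(2N)$. For $H\le H_N$, take the geometric mean of \eqref{d1}, \eqref{d2} and \eqref{d3} with weights $\epsilon$, $1-10\epsilon$ and $9\epsilon$. The resulting power of $\lambda$ is $-5\epsilon/4$, so the sum over $\lambda$ converges. After renaming $\epsilon$ and decreasing $\delta$, we get
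\begin{equation}\label{trbound}
|\Lambda_{m_H^\tr}|\lesssim N^{-1/2+\epsilon}\Theta_H\|f_k\|_{V^2}.
\end{equation}
Here we used that the proofs of \eqref{d2} and \eqref{d3} need only the $V^2$ norm of $f_k$. By \eqref{alpha}, the sum over $H\le H_N$ is $O(N^{-1/2+\epsilon}\cN)$.

\subsection{The nonresonant part}
Here $|\Phi|\sim NH$. We take $d=cNH$ and work with whole cubes. Lemma \ref{bilinear}(a) and Lemma \ref{geometry}(ii) give $|\Lambda_{m_H^\nr}|\lesssim N^{-1/2+\epsilon}\cN$. This suffices for the $O(\log 2N)$ scales $H>H_N$. For $H\le H_N$ and $1_\cG f_0=0$, Lemma \ref{bilinear}(b) gives
\begin{equation}\label{nrbound}
|\Lambda_{m_H^\nr}|\lesssim N^\epsilon(NH)^{-1/2}(H^3N)^{1/4}\cN=N^\epsilon\theta^{1/4}\cN .
\end{equation}
These terms sum to $O(N^{-3/4+\epsilon}\cN)$. In view of \eqref{decomp}, Proposition \ref{away} is proved. \qed

\section{Estimates near the space-time resonances}\label{sec:near}

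We prove Proposition \ref{near}. Now $N=1$, $\theta=H\le c_0$, and $f_0$ is supported in $\cG$. Parts (i)--(iii) of Lemma \ref{geometry} hold with $\{i,j\}=\{0,1\}$ and $k=2$, but (iv) is not available.

Let $F_H^\nr$, $F_H^\tr$ and $F_{\le H}$ denote $B_m(f_0,f_1)$ for $m=m_H^\nr$, $m_H^\tr$ and $\chi_H$. Put $F_H=F_H^\nr+F_H^\tr$. The letter $G$ denotes the same objects for a second pair $g_0,g_1$, with $g_0$ supported in $\cG$. We add $H^{1/4}\|f_0\|_Y\|f_1\|_Y$ to $\alpha_H$, which preserves the summability in \eqref{alpha}.

\subsection{The part in $U^2$}

\begin{lemma}\label{good}
We have $\|\cI F_H^\nr\|_{U^2}+\|Q_{\le H^2}\cI F_H^\tr\|_{U^2}\lesssim\alpha_H$.
\end{lemma}

\begin{proof}
By \eqref{dual}, we test against $f_2$ with $\|f_2\|_{V^2}=1$. The second term leads to $\Lambda_{m_H^\tr}(f_0,f_1,Q_{\le H^2}f_2)$. In the proof of \eqref{d3}, property (iv) was needed only when $f_k$ carries $Q_{\le d}-Q_{\le d/2}$. That term now vanishes for $\lambda\ge8$. Hence \eqref{d3} and \eqref{trbound} remain valid.

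For the first term take $d=cH$. If $f_0$ or $f_1$ carries $Q_{>d}$, then (iii) suffices for \eqref{nrbound}. Suppose that $f_2$ carries it. Interpolating \eqref{strich} with the $L^\infty$ bound shows that the wave of $1_{\Omega_l}f_l$ has $L^4_{t,x}$ norm
\[
O\big(H^{1/4}\|f_l\|_{\Omega_l}^{5/6}[f_l]_{\Omega_l}^{1/6}\big),\qquad l=0,1 .
\]
Let $b_\kappa$ be the $L^2_{t,\xi}$ norm of $Q_{>d}f_2$ on the union of the cubes $\Omega_2$ with $T\in\cT^\kappa$. Since $|\xi_2|\sim1$, these unions have bounded overlap. So $\sum b_\kappa^2\lesssim H^{-1}$. By \eqref{pair} with $\vartheta=H$, the contribution is at most a constant times
\[
H^{1/2}\big(\beta_H(f_0)\beta_H(f_1)\big)^{1/6}\sum_\kappa b_\kappa(A_{0,\kappa}A_{1,\kappa})^{5/6}\lesssim\Theta_H .
\]
The lemma follows from \eqref{alpha}.
\end{proof}

\subsection{The short-time part}
Define
\[
\{F,G\}_H=\iint(1+H^2|t-t'|)^{-100}\,|\jb{F(t),G(t')}|\,dt\,dt' .
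\]
We estimate this quantity by integrating along the rays of the output wave. The argument is related to the reversed Strichartz estimates of \cite{RV}.

\begin{lemma}\label{short}
We have $\{F_H^\tr,F_H^\tr\}_H\lesssim\alpha_H^2$. If $G=G_{\le H}$ or $G=G_{\le H/2}$, then $\{F_H^\tr,G\}_H\lesssim\alpha_H\|g_0\|_Y\|g_1\|_Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to rays.} Expand the symbols as before. Each argument of $\{\cdot,\cdot\}_H$ becomes a sum of profiles of products $U=u_0u_1$, with $u_l$ localized to $\Omega_l$. Two products $U,U'$ contribute only if their output frequencies lie in a common ball $B(\xi^*,CH)$. Their caps $\kappa,\kappa'$ are then within $O(H)$ of each other.

Put $\vv=2\xi^*$. The Schr\"odinger propagator, smoothly localized to this ball, has kernel
\[
O\big((1+H^2|t|)^{10}H^3(1+H|x-t\vv|)^{-10}\big).
\]
By Young's inequality the pair contributes $O(\|U\|_*\|U'\|_*)$, where
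\[
\|U\|_*^2=\sum_I\int\Big(\int_I|U(t,x+t\vv)|\,dt\Big)^2dx
\]
and the intervals $I$, of length $H^{-2}$, partition $\RR$. We claim that, with sums over thin slabs,
\begin{equation}\label{ray}
\|u_0u_1\|_*\lesssim\prod_{l=0,1}\Big(\sum_{S\subset\Omega_l}\|f_l\|_S^2\Big)^{\frac{1-\delta}2}\Big(\sum_{S\subset\Omega_l}[f_l]_S^2\Big)^{\frac\delta2}.
\end{equation}
Here $\delta=0$ for a general triple, and $\delta>0$ for a triple belonging to $m_H^\tr$.

Given \eqref{ray}, sum over $\cT^\kappa$ by \eqref{pair}. The result is $(A_{0,\kappa}A_{1,\kappa})^{1-\delta}(\beta_H(f_0)\beta_H(f_1))^\delta$. Its $\ell^2$ norm in $\kappa$ is $O(\Theta_H)$ for small $\delta>0$, and $O(\|f_0\|_Y\|f_1\|_Y)$ for $\delta=0$. Cauchy-Schwarz in $\kappa$ and \eqref{alpha} then prove the lemma.

\emph{Step 2: proof of \eqref{ray}.} Rescale as in \eqref{rescale}, which leaves \eqref{ray} invariant. The intervals $I$ and the thin slabs now have unit size, and all velocities, including $\vv$, are bounded. Choose a Schwartz function $\psi\ge1_{[-1,1]}$ with compactly supported Fourier transform, and set
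\[
\cE u(z)=\int\psi(t)\,|u(z+t(1,\vv))|^2\,dt,\qquad z\in\RR^4 .
\]
Cauchy-Schwarz along the rays gives $\|u_0u_1\|_*^2\lesssim\int\cE u_0\,\cE u_1\,dz$.

Let $u=u_l$, with profile $f$. Write $u=\sum_{\lambda\ge1}u^\lambda$, where $u^1$ has profile $Q_{\le1}f$ and $u^\lambda$ has profile $(Q_{\le\lambda}-Q_{\le\lambda/2})f$. Along a ray, $u^\lambda$ has frequencies $\zeta\cdot\vv-\varphi_l(\zeta)+O(\lambda)$. By (iii), the function $\zeta\cdot\vv-\varphi_l(\zeta)$ has slope of size $1$ along $e$. It varies by $O(1)$ in the perpendicular directions. So the pieces of $u^\lambda$ on slabs $S'$ of thickness $\sim\lambda$ are almost orthogonal in $L^2(\psi\,dt)$, and
\begin{equation}\label{orth}
\cE u^\lambda\lesssim\sum_{S'}\cE u^\lambda_{S'}\lesssim\lambda\sum_{S\ \mathrm{thin}}\cE u^\lambda_S .
\end{equation}

For $\lambda\ge2$, use Bernstein's inequality on $S'$, which has volume $O(\lambda)$, and then Young's inequality in time. With \eqref{mod} this gives
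\[
\|\cE u^\lambda_{S'}\|_{L^2}\lesssim\|u^\lambda_{S'}\|_{L^2_tL^4_x}^2\lesssim\lambda^{1/2}\|u^\lambda_{S'}\|_{L^2_{t,x}}^2\lesssim\lambda^{-1/2}\|f\|_{S'}^2 .
\]
For $\lambda=1$ the same final bound follows from $\|\cE u\|_{L^2}\lesssim\|u\|_{L^4}^2$ and the $L^4_{t,x}$ estimate on slabs in the proof of Lemma \ref{bilinear}. Also $\|f\|_{S'}^2\le\sum_{S\subset S'}\|f\|_S^2$. Hence
\begin{equation}\label{ray1}
\|u_0^\lambda u_1^{\lambda'}\|_*\lesssim(\lambda\lambda')^{-1/4}\prod_{l=0,1}\Big(\sum_S\|f_l\|_S^2\Big)^{1/2}.
\end{equation}
Summing over $\lambda,\lambda'$ proves \eqref{ray} with $\delta=0$.

For a triple belonging to $m_H^\tr$, condition (T) holds with $D\sim1$ for every choice of thin slabs. The right side of \eqref{bi} is unchanged when the two waves are translated independently in space-time. Since $\cE u$ is an average of translates of $|u|^2$, we may apply \eqref{bi} to each pair of terms in the last sum of \eqref{orth}. This gives
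\[
\|u_0^\lambda u_1^{\lambda'}\|_*\lesssim(\lambda\lambda')^{1/2}\prod_{l=0,1}\Big(\sum_S\|f_l\|_S^{2-2\delta}[f_l]_S^{2\delta}\Big)^{1/2}.
\]
Apply H\"older's inequality in $S$, and take the geometric mean with \eqref{ray1}, giving \eqref{ray1} the weight $3/4$. The result is summable in $\lambda$ and $\lambda'$. This proves \eqref{ray} with a positive exponent.
\end{proof}

\subsection{Proof of Proposition \ref{near}}
Normalize $f_0,f_1,g_0,g_1$ in $Y$. We have
\begin{equation}\label{split}
\cI F_H^\tr=Q_{\le H^2}\cI F_H^\tr+k_H*F_H^\tr,\qquad |k_H(t)|\lesssim(1+H^2|t|)^{-200}.
\end{equation}

\emph{The $V^2$ bound.} Suppose that functions $h_m$ satisfy
\[
\sum_m|h_m(t)h_m(t')|\lesssim(1+H^2|t-t'|)^{-100}.
\]
Then Lemma \ref{short} gives $\sum_m\|\int h_mF_H^\tr\,dt\|_2^2\lesssim\alpha_H^2$.

Given a partition of time, apply this first to the indicator functions of its intervals of length at most $H^{-2}$. On the longer intervals use \eqref{split}. Lemma \ref{good} controls the increments of the first term. The left endpoints $t_m$ of the longer intervals are $H^{-2}$-separated, and so are the right endpoints. So the choice $h_m=k_H(t_m-\cdot)$ controls the second term.

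Together with Lemma \ref{good} for $F_H^\nr$, this proves
\begin{equation}\label{v2}
\|\cI F_H\|_{V^2}\lesssim\alpha_H,\qquad \|\cI F_{\le H}\|_{V^2}\lesssim1 .
\end{equation}

\emph{The $Z$ bound.} Put $b(F,G)=\int\jb{G,\cI F}\,dt$. We must bound $b(F_{\le c_0},G_{\le c_0})$. By dominated convergence, $F_{\le H}$ and $G_{\le H}$ tend to zero in $L^1_tL^2$ as $H\to0$. Hence
\[
b(F_{\le c_0},G_{\le c_0})=\sum_{H\le c_0}\big(b(F_H,G_{\le H})+b(F_{\le H/2},G_H)\big).
\]

By Lemma \ref{good} and \eqref{split}, $\cI F_H$ is the sum of $k_H*F_H^\tr$ and a profile of $U^2$ norm $O(\alpha_H)$. Lemma \ref{short} bounds the pairing of the former with $G_{\le H}$. The latter is handled by \eqref{dual} and by \eqref{v2} for $G$. Thus $|b(F_H,G_{\le H})|\lesssim\alpha_H$, and the same holds with $G_{\le H/2}$.

For the remaining terms, integration by parts gives
\[
b(F,G)+\overline{b(G,F)}=\Big\langle\int G\,dt,\int F\,dt\Big\rangle .
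\]
By this identity, \eqref{v2}, and the previous bound with $F$ and $G$ exchanged, $|b(F_{\le H/2},G_H)|$ is bounded by the sequence $\alpha_H$ of the pair $g_0,g_1$. Both sequences are summable by \eqref{alpha}. This proves Proposition \ref{near} and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{BV} P. B\'egout and A. Vargas, Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{Be17} I. Bejenaru, The multilinear restriction estimate: a short proof and a refinement, \emph{Math. Res. Lett.} 24 (2017).
\bibitem{Be22} I. Bejenaru, The almost optimal multilinear restriction estimate for hypersurfaces with curvature: the case of $n-1$ hypersurfaces in $\RR^n$, \emph{Int. Math. Res. Not.} (2022).
\bibitem{BBC} I. Bejenaru, V. Borges and T. Chan, Transference theory for the trilinear restriction estimate and an application to the quadratic NLS in 3D, arXiv:2610.22237.
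\bibitem{BeC} I. Bejenaru and T. Chan, The $(n-1)$-linear restriction estimate in $\RR^n$ with degenerate curvature, arXiv:2610.20909.
\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, On the multilinear restriction and Kakeya conjectures, \emph{Acta Math.} 196 (2006).
\bibitem{BC} V. Borges and T. Chan, Scattering for the Klein-Gordon-Schr\"odinger system in three dimensions with radial data, arXiv:2604.10366.
\bibitem{BG} J. Bourgain and L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, \emph{Geom. Funct. Anal.} 21 (2011).
\bibitem{CH} T. Candy and S. Herr, Transference of bilinear restriction estimates to quadratic variation norms and the Dirac-Klein-Gordon system, \emph{Anal. PDE} 11 (2018).
\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, The Zakharov system in dimension $d\ge4$, \emph{J. Eur. Math. Soc.} 25 (2023).
\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems, \emph{Trans. Amer. Math. Soc.} 360 (2008).
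\bibitem{Gu} L. Guth, A short proof of the multilinear Kakeya inequality, \emph{Math. Proc. Cambridge Philos. Soc.} 158 (2015).
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009); erratum, 27 (2010).
\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov, Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\mathbb T^3)$, \emph{Duke Math. J.} 159 (2011).
\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987).
\bibitem{KeT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
\bibitem{KoT} H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, \emph{Comm. Pure Appl. Math.} 58 (2005).
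\bibitem{MVV} A. Moyua, A. Vargas and L. Vega, Restriction theorems and maximal operators related to oscillatory integrals in $\RR^3$, \emph{Duke Math. J.} 96 (1999).
\bibitem{Pe1} H. Pecher, Low regularity well-posedness for the 3D Klein-Gordon-Schr\"odinger system, \emph{Commun. Pure Appl. Anal.} 11 (2012).
\bibitem{Pe2} H. Pecher, Some new well-posedness results for the Klein-Gordon-Schr\"odinger system, \emph{Differential Integral Equations} 25 (2012).
\bibitem{RV} A. Ruiz and L. Vega, Local regularity of solutions to wave equations with time-dependent potentials, \emph{Duke Math. J.} 76 (1994).
\bibitem{Ta99} T. Tao, The Bochner-Riesz conjecture implies the restriction conjecture, \emph{Duke Math. J.} 96 (1999).
\bibitem{Ta20} T. Tao, Sharp bounds for multilinear curved Kakeya, restriction and oscillatory integral estimates away from the endpoint, \emph{Mathematika} 66 (2020).
\bibitem{You} C. You, Large time behavior of the Klein-Gordon-Schr\"odinger system, arXiv:2506.09863.
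\end{thebibliography}

\end{document}
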